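\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Pure}{{\rm Pure}}
\newcommand{\st}{{\bf st}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbU}{{\mathbb U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\diag}{\mathop{\triangle}}

\begin{document}

\title{Iterating with semi diamonds: a short proof}
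\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah on
$\lambda$--support iterations of purely sequentially proper forcing notions.
It uses neither revised supports nor induction on the length of the iteration.
We also isolate a reflection requirement without which the theorem, though
true, does not yield the preservation of $\lambda^+$.
\end{abstract}

\maketitle

\section{Introduction}

Countable support iterations of proper forcing notions are proper, and one
would like to have a similar tool for supports of an uncountable size
$\lambda=\lambda^{<\lambda}$. The definition of properness transfers easily.

\begin{definition}
A model $N\prec(\cH(\chi),\in,<^*_\chi)$ is {\em suitable\/} if $|N|=\lambda$,
${}^{<\lambda}N\subseteq N$ and $N$ contains the parameters under discussion.
A condition $r\in\bbQ$ is {\em $(N,\bbQ)$--generic\/} if $\cI\cap N$ is
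predense above $r$ for every open dense $\cI\in N$. The forcing $\bbQ$ is
{\em $\lambda$--proper\/} if, for all suitable $N$ containing some fixed
parameter, every member of $\bbQ\cap N$ has an $(N,\bbQ)$--generic extension.
\end{definition}

A $\lambda$--proper forcing does not collapse $\lambda^+$. The property may,
however, be lost at a limit stage of an iteration. This follows from Shelah's
results on uniformization \cite[Appendix]{Sh}, and Ros{\l}anowski \cite{Ro18}
gave an explicit example of length $\omega$.

Positive results therefore need stronger assumptions. Kanamori \cite{Ka} used a
diamond sequence to iterate $\lambda$--Sacks forcing, and Mildenberger and
Shelah \cite{MiSh} showed that the diamond need not be assumed there.
Ros{\l}anowski and Shelah \cite{RS01} introduced an iterable property defined
by a diamond and a game. Eisworth \cite{Ei} found a relative of it which has no
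game and a short preservation proof. To cover forcing notions such as the club
version of Miller forcing, Ros{\l}anowski and Shelah \cite{RS} added a relation
of pure extension to their game and proved the following theorem. (See
Section~3 for the definitions and \cite{Ro26} for recent applications.)

\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{old}
The limit of a $\lambda$--support iteration of forcing notions which are purely
sequentially$^+$ proper over $(D,\cS)$--semi diamonds is purely sequentially
proper over $(D,\cS)$--semi diamonds. If the iterands are also
$({<}\lambda)$--complete, then the limit is purely sequentially$^+$ proper over
$(D,\cS)$--semi diamonds.
\end{theorem}

The only earlier proof known to us is the one in \cite{RS}. It is an induction
along the iteration, and it relies on revised support conditions and their
standard representations, on three lemmas about limits of small cofinality, and
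on saturated conditions. We use none of these. Three changes make this
possible.
\begin{itemize}
\item We partition the limit forcing into $\lambda$ dense sets and read the
  piece containing a condition as a {\em message}. The diamond learns the
  history of the games on the coordinates from the messages, so this history
  need not be written into the coordinates of the conditions.
\item Consequently, the games on all coordinates can start at time $0$ and run
  in step.
\item One fact about these simultaneous plays, Claim \ref{key}, is applied
  twice. It shows first that our condition is generic over the model, and then
  that Generic wins the game for the whole iteration.
\end{itemize}
As a by-product, the ``$+$'' may be dropped from the hypothesis of the first
assertion of Theorem \ref{old}.

Several ingredients are taken from \cite{RS01,RS}: the preliminary fusion
guided by the diamond (an idea present already in \cite{Ka}), the choice of a
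generic condition on each coordinate, the division of a play into blocks, and
the arguments for Proposition \ref{basic}(2) and Claim \ref{coord}. We prove
all that we use.

One feature of the definition needs comment. The purity relation may depend on
the model $N$ and need not belong to it, yet in \cite{RS} pure extensions are
picked inside $N$ without further justification (Proposition 3.8(2) and Claim
4.1.1 there). This is not always possible. We call the required property
{\em reflection}. It is automatic for uniformly purely sequentially proper
iterands, hence for all the forcing notions of \cite[Proposition 3.9]{RS}. When
reflection holds, our construction applies, and it gives $\lambda$--properness
in the presence of a diamond. When it fails, the conclusion of Theorem
\ref{old} is still true, but we obtain it vacuously, from Proposition
\ref{basic}(4). Example \ref{bad} shows that no proof can avoid this case: an
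iteration satisfying all the hypotheses of Theorem \ref{old} may collapse
$\lambda^+$.

\medskip

\noindent{\bf Notation and Terminology.}\quad We write $p\leq q$ when $q$ is
stronger than $p$. References to \cite{RS} are to its arXiv version dated May
2017.
\begin{enumerate}
\item Throughout, $\lambda=\lambda^{<\lambda}$ is regular and uncountable,
  $\chi$ is a large regular cardinal and $<^*_\chi$ well orders $\cH(\chi)$.
  Limit ordinals are nonzero. Increasing sequences of conditions may have
  repetitions.
\item We put $\diag_{k<\lambda}A_k=\{\delta\in(0,\lambda):(\forall
  k<\delta)(\delta\in A_k)\}$. A normal filter $D$ on $\lambda$ is proper,
  contains the clubs and is closed under $\diag$, so it is
  $({<}\lambda)$--complete. The family of $D$--positive sets is $D^+$.
\item Each forcing has a weakest element $\emptyset$. A set of conditions is
  {\em open\/} if it is upward closed. A condition $q$ is {\em maximal\/} if
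  $q\leq q'$ implies $q'\leq q$.
\item In a $\lambda$--support iteration $\bar{\bbQ}=\langle\bbP_\xi,
  \dot{\bbQ}_\xi:\xi<\zeta^*\rangle$, conditions are total functions $p$, each
  $p(\xi)$ is a $\bbP_\xi$--name for a member of $\dot{\bbQ}_\xi$, and
  $\supp(p)=\{\xi:p(\xi)\neq\emptyset\}$ has size at most $\lambda$. Up to
  forced equality, every such name may serve as $p(\xi)$. The generic filter of
  $\bbP_\xi$ is named by $\dot G_\xi$. We often use the same symbol for an
  object in an extension and for its name.
\end{enumerate}

\section{Preliminaries}

\subsection{Playing coordinatewise}

\begin{definition}
Let $r\in\bbQ$ and $Z\subseteq\lambda\setminus\{0\}$. In the game
$\Gamma_Z(\bbQ,r)$ two players build an increasing sequence $\langle
s_i:i<\lambda\rangle$ of conditions above $r$. {\em Complete\/} (she) chooses
$s_i$ for $i\in Z$, and {\em Incomplete\/} (he) chooses the other terms. She
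wins if there is a legal move at every stage. For her strategy $\st$, an
{\em $\st$--position\/} is a partial play of length ${<}\lambda$ in which she
has followed $\st$. The strategy is {\em regular\/} if its answer is
$\emptyset$ whenever all earlier moves were $\emptyset$.

We write $\Gamma(\bbQ)$ for the game with $r=\emptyset$ and $Z$ the set of odd
ordinals. Its moves $2i$ and $2i+1$ form {\em round\/} $i$. The forcing $\bbQ$
is {\em strategically $({<}\lambda)$--complete\/} if Complete has a winning
strategy in $\Gamma(\bbQ)$.
\end{definition}

For such $\bbQ$ she has a regular winning strategy, since she may ignore an
initial run of $\emptyset$'s. She also has one in $\Gamma_Z(\bbQ,\emptyset)$
whenever $Z$ contains the odd ordinals: at even stages in $Z$ she moves on
behalf of Incomplete, choosing $\emptyset$ if it is legal.

We use the following standard facts about strategically
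$({<}\lambda)$--complete $\bbQ$. Fewer than $\lambda$ open dense sets have
dense intersection, and no new sequences of length ${<}\lambda$ of old objects
are added. If $N\ni\bbQ$ is suitable, then $N[G]$ is suitable in $\bV[G]$ for
{\em every\/} generic $G$, where $\cH(\chi)^{\bV[G]}$ is well ordered by first
names. (A short sequence from $N[G]$ is given by a sequence of names from $N$,
which lies in $\bV$ and hence in $N$.)

\begin{lemma}\label{product}
Let $\bbP$ be the limit of a $\lambda$--support iteration $\bar{\bbQ}$, let
$r\in\bbP$ and let $\supp(r)\subseteq W\in[\zeta^*]^{\leq\lambda}$. Suppose
that $\st_\xi$ names a winning strategy of Complete in
$\Gamma_Z(\dot{\bbQ}_\xi,r(\xi))$, regular if $\xi\notin W$. Then she has a
winning strategy $\st$ in $\Gamma_Z(\bbP,r)$ such that every $\st$--position
$\langle s_i:i<\nu\rangle$ satisfies:
\begin{enumerate}
\item[$(*)$] for each $\xi<\zeta^*$, every upper bound of $\{s_i\rest\xi:
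  i<\nu\}$ forces that $\langle s_i(\xi):i<\nu\rangle$ is an
  $\st_\xi$--position.
\end{enumerate}
In particular, $\lambda$--support iterations preserve strategic
$({<}\lambda)$--completeness.
\end{lemma}

\begin{proof}
Given a position satisfying $(*)$, let $s(\xi)$ name the following condition.
If $\langle s_i(\xi):i<\nu\rangle$ is an $\st_\xi$--position, it is the answer
of $\st_\xi$ when $\nu\in Z$, and a legal move ($\emptyset$ if possible) when
$\nu\notin Z$. Otherwise it is $\emptyset$. Outside $W\cup\bigcup_{i<\nu}
\supp(s_i)$ we may take $s(\xi)=\emptyset$, so $s\in\bbP$. By $(*)$ and
induction on $\xi$, the condition $s\rest\xi$ is above $r\rest\xi$ and all
$s_i\rest\xi$. Thus $s$ is a legal move, and Complete plays it if $\nu\in Z$.
Property $(*)$ is preserved by this move, by any legal move of Incomplete, and
at limits.
\end{proof}

\subsection{Conditions of a prescribed colour}

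\begin{lemma}\label{catch}
Let $s$ be $(N,\bbQ)$--generic and let $Y\in N$, $Y\subseteq\bbQ$. If some
$s'\geq s$ is in $Y$, then $s$ is compatible with a member of $Y\cap N$.
\end{lemma}

\begin{proof}
The conditions which extend a member of $Y$ or are incompatible with all
members of $Y$ form an open dense set $\cI\in N$. Some $v\in\cI\cap N$ is
compatible with $s'$. Hence $v$ extends a member of $Y$, and by elementarity it
extends one in $N$.
\end{proof}

The next lemma is a form of Stone's theorem \cite{St} on partitions into
cofinal sets.

\begin{lemma}\label{colour}
If $\bbQ$ is strategically $({<}\lambda)$--complete, then there is
$c:\bbQ\longrightarrow\lambda$ which is $0$ on maximal conditions and takes all
values above each condition that has no maximal extension.
\end{lemma}

\begin{proof}
Let $U$ be the open set of conditions with no maximal extension, and let
$\kappa(q)$ be the number of extensions of $q$. Strategic completeness gives a
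strictly increasing $\lambda$--sequence above any $q\in U$, so
$\kappa(q)\geq\lambda$. The conditions $a\in U$ above which $\kappa$ is
constant are dense in $U$. Take a maximal antichain of them. For each $a$ in
it, list the pairs $(q,\beta)$ with $q\geq a$ and $\beta<\lambda$ in order type
$\kappa(a)$. Going through the list, give the colour $\beta$ to a not yet
coloured extension of $q$. All remaining conditions get the colour $0$.
\end{proof}

\section{Sequential purity and reflection}

Items \ref{context}--\ref{proper} restate the definitions of
\cite[Section 3]{RS}.

\begin{context}\label{context}
We fix a normal filter $D$ on $\lambda$ and a set $\cS\in D^+$ such that
$\lambda\setminus\cS$ is unbounded, contains $0$ and contains no successor
ordinal. The closure of $\lambda\setminus\cS$ is called $\cR$. For
$\gamma<\lambda$, the set $\cS[\gamma]$ is $\cS$ without the limit ordinals
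${\leq}\gamma$. In an extension by a strategically $({<}\lambda)$--complete
forcing, $D$ means the generated normal filter, whose members are the supersets
of diagonal intersections of members of $D^{\bV}$. A {\em $(D,\cS)$--diamond\/}
is a sequence of functions $f_\delta\in{}^\delta\delta$, $\delta\in\cS$, with
$\{\delta\in\cS:f_\delta=\eta\rest\delta\}\in D^+$ for all
$\eta\in{}^\lambda\lambda$.
\end{context}

\begin{definition}
A {\em sequential purity\/} on $\bbQ$ is a relation $R$ such that $\bar r\;R\;r$
implies that $\bar r$ is an increasing sequence of conditions of a limit length
$\delta<\lambda$ and $r$ is an upper bound of $\bar r$. Put $R[\bar r]=\{r:\bar
r\;R\;r\}$. The purity is {\em sequential$^+$\/} if, for $\bar r$ of length
$\delta$, every nonempty increasing sequence in $R[\bar r]$ of length
${<}|\delta|^+$ has an upper bound in $R[\bar r]$.
\end{definition}

\begin{definition}\label{game}
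Let $\bbQ$ be strategically $({<}\lambda)$--complete, let $N$ be suitable, and
let $R$ be a sequential purity on $\bbQ$, not necessarily in $N$. Let
$\gamma<\lambda$, let $h:\lambda\longrightarrow N$ have range including
$\bbQ\cap N$, and let $\bar{\cI}=\langle\cI_\alpha:\alpha<\lambda\rangle$ list
the open dense subsets of $\bbQ$ which are in $N$.
\begin{enumerate}
\item A {\em semi diamond\/} is a sequence $\bar f$ of functions $f_\delta\in
  {}^\delta\delta$, $\delta\in\cS$, such that $\{\delta\in\cS:h\circ f_\delta=
  \bar p\rest\delta\}\in D^+$ for every increasing $\lambda$--sequence $\bar p$
  in $\bbQ\cap N$.
\item Given a semi diamond $\bar f$, a {\em candidate\/} is a sequence $\bar q$
  of conditions $q_\delta\in\bbQ\cap N$, for limit $\delta\in\cS$, such that
  \begin{enumerate}
  \item[(a)] if $h\circ f_\delta$ is a sequence of conditions with an upper
    bound, then $q_\delta$ is such a bound,
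  \item[(b)] if $R[h\circ f_\delta]\neq\emptyset$, then $q_\delta\in R[h\circ
    f_\delta]$,
  \item[(c)] if $R[h\circ f_\delta]$ meets $\bigcap_{\alpha<\delta}\cI_\alpha$,
    then $q_\delta\in\bigcap_{\alpha<\delta}\cI_\alpha$.
  \end{enumerate}
\item For $r\in\bbQ$, the game $\Game(r,\bar q)$ has stages $i<\lambda$. The
  move at stage $i$ is a triple $(r^-_i,r_i,C_i)\in(\bbQ\cap N)\times\bbQ\times
  D$. It is made by {\em Generic\/} (she) if $i\in\cS[\gamma]$, and by
  {\em Antigeneric\/} (he) otherwise. Both sequences of conditions must be
  increasing, $r\leq r_i$, and $r^-_i\leq r_i$ unless $i\in\cS[\gamma]\cap\cR$.
  Generic wins if there is a legal move at every stage and
  \begin{enumerate}
  \item[$(\circledast)$] $q_\delta\leq r_\delta$ and $r_\delta\in R[h\circ
    f_\delta]$ whenever $\delta\in\cS[\gamma]\cap\bigcap_{i<\delta}C_i$ is a
    limit ordinal and $h\circ f_\delta$ is an increasing sequence of conditions
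    which agrees with $\langle r^-_i:i<\delta\rangle$ at successor ordinals.
  \end{enumerate}
  If she has a winning strategy, then $r$ is {\em generic for $\bar q$}.
\end{enumerate}
\end{definition}

\begin{definition}\label{proper}
We call $R$ a {\em witness\/} for $\bbQ$ and $N$ if, for all $\gamma,h,
\bar{\cI},\bar f,\bar q$ as above, each $p\in\bbQ\cap N$ has an extension
generic for $\bar q$. A strategically $({<}\lambda)$--complete forcing is
{\em purely sequentially proper over $(D,\cS)$--semi diamonds\/} if it has a
witness for every suitable $N$. One writes {\em sequentially$^+$\/} if the
witnesses can be taken sequential$^+$, and {\em uniformly\/} if they can be
taken independent of $N$.
\end{definition}

\begin{definition}
A set $A\subseteq\bbQ$ {\em reflects to $N$\/} if every open $X\in N$ which
meets $A$ also meets $A\cap N$. A purity $R$ reflects to $N$ if $R[\bar r]$
does for each $\bar r\in N$.
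\end{definition}

Subsets of $N$ reflect to $N$, and by elementarity so do elements of $N$.

\begin{proposition}\label{basic}
Let $\bbQ,N,R,\gamma,h,\bar{\cI},\bar f$ be as in Definition \ref{game}.
\begin{enumerate}
\item If $R$ reflects to $N$, then there is a candidate.
\item If $r$ is generic for a candidate $\bar q$, then $r$ is
  $(N,\bbQ)$--generic.
\item For such $r$, Complete has a winning strategy in $\Gamma_{\cS[\gamma]}
  (\bbQ,r)$ which attaches to the play $\langle s_i:i<\lambda\rangle$, move by
  move, a play $\langle r^-_i,r_i,C_i:i<\lambda\rangle$ of $\Game(r,\bar q)$
  won by Generic, with $r_i=s_i$ for $i\in\cS[\gamma]$.
\item If $\bbQ\not\subseteq N$, then some sequential$^+$ purity on $\bbQ$ has
  no candidates at all, and so is a witness for $\bbQ$ and $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Consider these four sets: $R[h\circ f_\delta]\cap\bigcap_{\alpha<
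\delta}\cI_\alpha$; $R[h\circ f_\delta]$; the set of upper bounds of $h\circ
f_\delta$; and $\bbQ$. The first nonempty one meets $N$. Take $q_\delta$ there.
\smallskip

\noindent(2)\quad Let $s\geq r$ and $\beta<\lambda$. Against a winning strategy,
let Antigeneric open with $(\emptyset,s,\lambda)$. At each of his later stages
$i$ he takes a legal move and strengthens its $r_i$ to a member of
$\bigcap_{\alpha<i}\cI_\alpha$. The semi diamond gives $\delta\in\cS[\gamma]
\cap\diag_{i<\lambda}C_i$ such that $\beta<\delta=\sup(\delta\setminus\cS)$ and
$h\circ f_\delta=\langle r^-_i:i<\delta\rangle$. By $(\circledast)$ we have
$q_\delta\leq r_\delta\in R[h\circ f_\delta]\cap\bigcap_{\alpha<\delta}
\cI_\alpha$. So $q_\delta\in\cI_\beta\cap N$ by (c), and $r_\delta$ extends both
$q_\delta$ and $s$.
\smallskip

\noindent(3)\quad For $i\in\cS[\gamma]$, Complete copies the condition $r_i$
given by a winning strategy of Generic. Suppose that Incomplete plays $s_i$.
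Then $i$ is not a successor, so $r^-_j,r_j\leq r_{j+1}=s_{j+1}\leq s_i$ for
$j<i$. By (2) and Lemma \ref{catch}, some upper bound $r^-_i\in N$ of
$\{r^-_j:j<i\}$ has a common extension $r_i$ with $s_i$. She enters
$(r^-_i,r_i,\lambda)$ as the move of Antigeneric. Incomplete always has a legal
move because Antigeneric does.
\smallskip

\noindent(4)\quad Fix $z\in\bbQ\setminus N$. Relate to $z$ each constant
sequence $\langle\emptyset:\alpha<\delta\rangle$ of limit length
$\delta<\lambda$, and relate nothing else. Any semi diamond guesses such a
sequence at some limit $\delta$, and there (b) demands $q_\delta=z\notin N$.
\end{proof}

By (4), Definition \ref{proper} alone does not imply $\lambda$--properness. One
might try to repair this by admitting only witnesses which have candidates. The
following example shows that, if there is a $(D,\cS)$--diamond, Theorem
\ref{old} then becomes false. It adapts Shelah's argument against
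uniformization \cite[Appendix]{Sh} (compare \cite{Ro18}), and it is not used in
Section~4.

\begin{example}\label{bad}
{\em There is an iteration of length $\omega$ which collapses $\lambda^+$,
although each iterand is $({<}\lambda)$--complete and has, for every suitable
$N$, a sequential$^+$ witness reflecting to $N$. By Proposition \ref{basic}(2),
no witness for its limit has a candidate.}

Let $E=\{\varepsilon<\lambda^+:{\rm cf}(\varepsilon)=\lambda\}$, and let $\bar
L=\langle L_\varepsilon:\varepsilon\in E\rangle$, where $L_\varepsilon$ is a
club of $\varepsilon$ of order type $\lambda$. Let $\bbU(\bar L)$ consist of the
functions $u:\beta\longrightarrow\lambda^+$, $\beta<\lambda^+$, such that for
all $\varepsilon\in E\cap(\beta+1)$,
\[u(x)=\min(L_\varepsilon\setminus(x+1))\quad\mbox{for club many }x\in
L_\varepsilon.\]
Ordered by inclusion, it is $({<}\lambda)$--complete. Any $\lambda$ of the sets
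$L_\varepsilon$ have pairwise disjoint tails, so conditions have arbitrarily
long extensions.

Given $N$, let $\eta$ be the increasing enumeration of $L_{N\cap\lambda^+}$.
For increasing $\bar u$ of limit length $\delta$, let $R[\bar u]$ consist of
the upper bounds $u$ with $u(\eta(\delta))=\eta(\delta+1)$. This is a
sequential$^+$ purity, and $R[\bar u]\in N$ for $\bar u\in N$. To see that it
is a witness, let $p$ and a candidate $\bar q$ be given. Choose an increasing
sequence $\bar u=\langle u_i:i<\lambda\rangle$ of conditions from $N$, with
$u_0=p$ and $u_{i+1}\in\cI_i$. At a limit $\delta$ take $u_\delta\in R[\bar
u\rest\delta]$ if this set is nonempty, and take $u_\delta=q_\delta$ if
$\delta\in\cS$ and $q_\delta$ belongs to it. The set is nonempty for all
$\delta$ in the club
\[C=\{\delta<\lambda\mbox{ limit}:\textstyle\dom(\bigcup_{i<\delta}u_i)=
\eta(\delta)\}.\]
Hence $r=\bigcup_{i<\lambda}u_i$ is a condition with domain $N\cap\lambda^+$.
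Let Generic play
\[\textstyle r^-_i=u_i\cup\bigcup_{j<i}r^-_j,\qquad r_i=r\cup\bigcup_{j<i}r_j,
\qquad C_i=\{\delta\in C:\dom(r^-_i)<\eta(\delta)\}.\]
All $r^-_j$ are proper initial segments of $r$, so such a move is always legal
for either player. If $\delta$ is as in $(\circledast)$, then $h\circ f_\delta$
and $\bar u\rest\delta$ have the same union $r\rest\eta(\delta)$. So $R[h\circ
f_\delta]=R[\bar u\rest\delta]$. This set contains $r_\delta$, hence it contains
$q_\delta$, and $q_\delta=u_\delta\leq r_\delta$. Thus $R$ is a witness. The
construction of $r$, without the clause about $q_\delta$, also shows that
$\bbU(\bar L)$ is $\lambda$--proper.

Now start with any $\bar L^0$. At stage $n$ force with $\bbU(\bar L^n)$, adding
$g_n:\lambda^+\longrightarrow\lambda^+$, and choose clubs
$L^{n+1}_\varepsilon\subseteq L^n_\varepsilon$ on which $g_n(x)=\min(
L^n_\varepsilon\setminus(x+1))$. In the extension by the limit, the point
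following $x$ in the club $L^\omega_\varepsilon=\bigcap_nL^n_\varepsilon$ is
$\sup_ng_n(x)$. So $\min(L^\omega_\varepsilon)$ determines
$L^\omega_\varepsilon$, and therefore $\varepsilon$. This gives a one-to-one
regressive function on $E$, which is still the set of ordinals of cofinality
$\lambda$ below $(\lambda^+)^{\bV}$. By Fodor's lemma, $\lambda^+$ has been
collapsed.
\end{example}

\section{The iteration theorem}

Let $\bbP$ be the limit of a $\lambda$--support iteration $\bar{\bbQ}=\langle
\bbP_\xi,\dot{\bbQ}_\xi:\xi<\zeta^*\rangle$. Suitable models are now required
to contain $\bar{\bbQ}$.

\begin{definition}\label{message}
Let $N$ be suitable and $W=N\cap\zeta^*$. For $\xi\in W$ let $\dot R_\xi$ be a
$\bbP_\xi$--name for a sequential purity on $\dot{\bbQ}_\xi$.
\begin{enumerate}
\item A {\em message\/} is a set $m\in N$ of fewer than $\lambda$ pairs
  $(\xi,\tau)$, where $\xi\in W$ and $\tau$ is a $\bbP_\xi$--name. We let
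  $m^\xi\in N$ be the canonical name for the union of the values of all $\tau$
  with $(\xi,\tau)\in m$.
\item For a message $m$ and $\delta<\lambda$, let $\Pure(m,\delta)$ be the set
  of all $q\in\bbP$ such that for every $\xi\in\dom(m)$,
  \[q\rest\xi\forces\mbox{`` $m^\xi$ is a sequence of length $\delta$ and }
  q(\xi)\in\dot R_\xi[m^\xi]\mbox{ ''.}\]
\item The system $\langle\dot R_\xi:\xi\in W\rangle$ {\em reflects to $N$\/} if
  every set $\Pure(m,\delta)$ reflects to $N$ and each $\dot R_\xi$ is forced
  to reflect to $N[\dot G_\xi]$.
\end{enumerate}
\end{definition}

A union of fewer than $\lambda$ messages is a message. The system reflects if
each $\dot R_\xi$ is in $N$, or merely if its restriction to sequences of each
given length has a name in $N$. Indeed, all the sets in question then belong to
the respective models.

Parts (1) and (2) below contain Theorem \ref{old}.

\begin{theorem}\label{main}
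Assume Context \ref{context}, and suppose that each $\dot{\bbQ}_\xi$ is forced
to be purely sequentially proper over $(D,\cS)$--semi diamonds.
\begin{enumerate}
\item $\bbP$ is purely sequentially proper over $(D,\cS)$--semi diamonds.
\item If each $\dot{\bbQ}_\xi$ is forced to be $({<}\lambda)$--complete and
  purely sequentially$^+$ proper over $(D,\cS)$--semi diamonds, then $\bbP$ is
  purely sequentially$^+$ proper over $(D,\cS)$--semi diamonds.
\item If $N$ is suitable, $\dot R_\xi$ names a witness for $\dot{\bbQ}_\xi$ and
  $N[\dot G_\xi]$ (for $\xi\in W$), and this system reflects to $N$, then some
  witness for $\bbP$ and $N$ reflects to $N$. It is sequential$^+$ if all
  $\dot R_\xi$ are and the iterands are $({<}\lambda)$--complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{product}, $\bbP$ and all $\bbP_\xi$ are strategically
$({<}\lambda)$--complete. Fix a suitable $N$ and names $\dot R_\xi$, $\xi\in W$,
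for witnesses for $\dot{\bbQ}_\xi$ and $N[\dot G_\xi]$, sequential$^+$ in case
(2). If $\bbP\subseteq N$, then $\dot{\bbQ}_\xi\subseteq N[\dot G_\xi]$ is
forced for $\xi\in W$, and the system reflects. So if it does not reflect,
Proposition \ref{basic}(4) provides the witness needed in (1) and (2). From now
on we assume that it reflects.
\medskip

\noindent{\em The purity.}\quad Take $c\in N$ as in Lemma \ref{colour} for
$\bbP$. List all messages as $\langle e_\beta:\beta<\lambda\rangle$ with
$e_0=\emptyset$, and call $\ell(u)=e_{c(u)}$ the message of $u\in\bbP$. For a
sequence $\bar u$ of conditions of limit length $\delta<\lambda$, put
$m(\bar u)=\bigcup_{j<\delta}\ell(u_{j+1})$, and define
\begin{enumerate}
\item[$(\boxtimes)_1$] $\bar u\;R\;q$ if and only if $\bar u$ is increasing,
  $q$ is an upper bound of $\bar u$, and $q\in\Pure(m(\bar u),\delta)$.
\end{enumerate}
This is a sequential purity. It reflects to $N$, because the upper bounds of any
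$\bar u\in N$ form an open set in $N$. In case (2) it is sequential$^+$: given
an increasing sequence in $R[\bar u]$ of length ${<}|\delta|^+$, define a bound
by recursion on $\xi$, using the sequential$^+$ property of $\dot R_\xi$ for
$\xi\in\dom(m(\bar u))$ and completeness on the rest of the supports.

It remains to show that $R$ is a witness. Fix $\gamma,h,\bar{\cI}$, a semi
diamond $\bar f$, a candidate $\bar q$ and $p\in\bbP\cap N$.

Suppose first that $p$ has a maximal extension $r$. We may take $r\in N$. In
$\Game(r,\bar q)$ let Generic always play $(r,r,\lambda)$. All conditions played
are then ${\leq}\,r$, so this move stays legal for both players. For $\delta$ as
in $(\circledast)$ we have $m(h\circ f_\delta)=\emptyset$, so $r\in R[h\circ
f_\delta]$. Also $q_\delta\geq r$ by \ref{game}(2)(a), whence $q_\delta\leq r$,
and she wins. So we assume that $p$ has no maximal extension. Then every colour
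occurs above every extension of $p$.

For limit $\delta\in\cS$, let $m_\delta=m(h\circ f_\delta)$ if $h\circ f_\delta$
is a sequence of conditions, and let $m_\delta=\emptyset$ otherwise.

\begin{claim}\label{guess}
For every sequence $\langle t_\alpha:\alpha<\lambda\rangle$ of messages, the set
of limit $\delta\in\cS$ with $m_\delta=\bigcup_{\alpha<\delta}t_\alpha$ is in
$D^+$.
\end{claim}

\begin{proof}[Proof of the Claim]
Play $\Gamma(\bbP)$ against a winning strategy of Complete which lies in $N$.
Since ${}^{<\lambda}N\subseteq N$ and $c\in N$, Incomplete can choose his moves
$u_\alpha$ in $N$, with $u_0=p$ and $\ell(u_{\alpha+1})=t_\alpha$. Apply the semi
diamond to $\langle u_\alpha:\alpha<\lambda\rangle$.
\end{proof}

\noindent{\em The fusion.}\quad Write $W$ as the union of an increasing
continuous sequence $\langle w_i:i<\lambda\rangle$ of sets of size ${<}\lambda$,
with $w_0=\emptyset$. Fix in $N$ a sequence of names for regular winning
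strategies in the games $\Gamma(\dot{\bbQ}_\xi)$ and for well orderings of the
$\dot{\bbQ}_\xi$. We choose $q^*_i,p_i\in\bbP\cap N$ by recursion on
$i<\lambda$. For limit $\delta\in\cS$, call a condition $q$
{\em $\delta$--good\/} if
\[q\in\Pure(m_\delta,\delta)\cap\bigcap_{\alpha<\delta}\cI_\alpha\quad
\mbox{ and }\quad q\geq p_j\mbox{ for all }j<\delta.\]
By reflection, if there is a $\delta$--good condition, then there is one in $N$.
\begin{enumerate}
\item[$(\boxtimes)_2$] If $i\in\cS$ is limit and $i$--good conditions exist,
  then $q^*_i\in N$ is one of them, and $q^*_i=q_i$ if $q_i$ is $i$--good. In
  all other cases $q^*_i=p$.
\item[$(\boxtimes)_3$] For $\xi\in w_i$ let $p_i(\xi)=\emptyset$. For
  $\xi\in\zeta^*\setminus w_i$, let $p_i(\xi)$ name the move of Complete in
  round $i$ of the following play of $\Gamma(\dot{\bbQ}_\xi)$. She uses the
  fixed strategy. In each round $j\leq i$, Incomplete plays $q^*_j(\xi)$ if
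  this is legal, and the first legal move otherwise.
\end{enumerate}
By regularity we may take $\supp(p_i)\subseteq\bigcup_{j\leq i}\supp(q^*_j)
\subseteq W$. We may take $p_i\in N$, as $\langle q^*_j:j\leq i\rangle$ and $w_i$
are in $N$. If $\xi\notin w_i$, then the earlier moves of Complete in
$(\boxtimes)_3$ are the $p_j(\xi)$, $j<i$. Hence $p\leq p_0$, and
\begin{enumerate}
\item[$(\boxtimes)_4$] if $q^*_\delta$ is $\delta$--good and $\xi\notin
  w_\delta$, then $q^*_\delta\rest\xi\forces q^*_\delta(\xi)\leq p_\delta(\xi)$;
\item[$(\boxtimes)_5$] if $\xi\in W$ and $i(\xi)$ is the last $i$ with
  $\xi\notin w_i$, then $\forces p_j(\xi)\leq p_{i(\xi)}(\xi)$ for all
  $j<\lambda$.
\end{enumerate}
\medskip

\noindent{\em The generic condition.}\quad Let $\xi\in W$. In $\bV[G]$, where
$G\subseteq\bbP_\xi$ is any generic filter, we define the following objects.
\begin{itemize}
\item $h^\xi$ is a function from $\lambda$ onto $N[G]$.
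\item $f^\xi_\delta\in{}^\delta\delta$, for $\delta\in\cS$, satisfies
  $h^\xi\circ f^\xi_\delta=m^\xi_\delta[G]$ if $\delta$ is limit and such a
  function exists. Otherwise it is arbitrary.
\item $\cI^\xi_\alpha=\{q(\xi)[G]:q\in\cI_\alpha\mbox{ and }q\rest\xi\in G\}$
  for $\alpha<\lambda$.
\end{itemize}

\begin{claim}\label{coord}
It is forced that $\bar{\cI}^\xi$ lists the open dense subsets of
$\dot{\bbQ}_\xi$ in $N[\dot G_\xi]$, and that $\bar f^\xi$ is a semi diamond for
$\dot{\bbQ}_\xi$, $N[\dot G_\xi]$ and $h^\xi$.
\end{claim}

\begin{proof}[Proof of the Claim]
Each $\cI^\xi_\alpha$ is open dense and belongs to $N[\dot G_\xi]$. Conversely,
an open dense set in $N[\dot G_\xi]$ has a name $\dot J\in N$ which is forced to
be open dense. It equals $\cI^\xi_\alpha$ for $\cI_\alpha=\{q:q\rest\xi\forces
q(\xi)\in\dot J\}$.

Let $z\in\bbP_\xi$, let $\dot y$ name a $\lambda$--sequence of members of
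$N[\dot G_\xi]$, and let $\dot A_\alpha$, $\alpha<\lambda$, name members of
$D^{\bV}$. By strategic completeness there are an increasing sequence $\langle
z_\alpha:\alpha<\lambda\rangle$ above $z$, names $\tau_\alpha\in N$, ordinals
$\beta_\alpha<\lambda$ and sets $A_\alpha\in D$ such that
\[z_\alpha\forces\mbox{`` }\dot y\rest\alpha=\tau_\alpha,\quad\dot y(\alpha)=
h^\xi(\beta_\alpha),\quad\dot A_\alpha=A_\alpha\mbox{ ''.}\]
Claim \ref{guess} gives a limit $\delta\in\cS\cap\diag_{\alpha<\lambda}
A_\alpha$, closed under $\alpha\mapsto\beta_\alpha$, with $m_\delta=\{(\xi,
\tau_\alpha):\alpha<\delta\}$. Then $z_\delta$ forces that $m^\xi_\delta=\dot
y\rest\delta$ and that all terms of this sequence are in $h^\xi[\delta]$. So it
forces $h^\xi\circ f^\xi_\delta=\dot y\rest\delta$ and $\delta\in
\diag_{\alpha<\lambda}\dot A_\alpha$.
\end{proof}

By Proposition \ref{basic}(1), in $\bV[G]$ there is a candidate $\bar q^\xi$ for
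$\dot R_\xi,h^\xi,\bar{\cI}^\xi,\bar f^\xi$. Clauses (a)--(c) of \ref{game}(2)
concern each $\delta$ separately, so we may require that
\begin{enumerate}
\item[$(\boxtimes)_6$] $q^\xi_\delta=q^*_\delta(\xi)[G]$ whenever this condition
  satisfies (a)--(c) at $\delta$.
\end{enumerate}
For $\xi\in W$, let $r(\xi)$ name an extension of $p_{i(\xi)}(\xi)$ which is
generic for $\bar q^\xi$, with the same $\gamma$. Put $r(\xi)=\emptyset$ for
$\xi\notin W$. Then $r\in\bbP$, and by $(\boxtimes)_5$ it is above all $p_j$,
hence above $p$. We shall show that $r$ is generic for $\bar q$.
\medskip

\noindent{\em The simultaneous play.}\quad Put $Z=\cS[\gamma]$. For $\xi\in W$,
let $\st_\xi$ name the strategy in $\Gamma_Z(\dot{\bbQ}_\xi,r(\xi))$ given by
Proposition \ref{basic}(3). For $\xi\notin W$, let it name a regular winning
strategy. Lemma \ref{product} gives a winning strategy $\st$ in
$\Gamma_Z(\bbP,r)$.

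Let $\bar s=\langle s_i:i<\nu\rangle$ be an $\st$--position, $\xi\in W$ and
$i<\nu$. Let $\dot y^\xi_i$ and $\dot C^\xi_i$ name the entries $r^-_i$ and $C_i$
of the play attached to $\langle s_j(\xi):j\leq i\rangle$. (If this is not an
$\st_\xi$--position, their values are $\emptyset$ and $\lambda$.) Choose names
$\dot A^\xi_{i,k}$, $k<\lambda$, for members of $D^{\bV}$ so that
\begin{enumerate}
\item[$(\boxtimes)_7$] $\forces$ `` if $\delta\in\diag_{k<\lambda}\dot
  A^\xi_{i,k}$, then $\delta\in\dot C^\xi_i$ and $\dot y^\xi_i\in
  h^\xi[\delta]$ ''.
\end{enumerate}
All these names are chosen to depend only on $\bar s\rest(i+1)$. A
{\em record\/} of $\bar s$ is a triple $(b,t,A)$ such that $b\in\bigcap_{\alpha<
\nu}\cI_\alpha$ is an upper bound of $\bar s$, $t$ is a message with domain
$w_\nu$, $A\in D$, and for each $\xi\in w_\nu$,
\[b\rest\xi\forces\mbox{`` }t^\xi=\langle\dot y^\xi_i:i<\nu\rangle,\mbox{ and }
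A\subseteq\dot A^\xi_{i,k}\mbox{ for all }i,k<\nu\mbox{ ''.}\]
Every $\st$--position has a record. Indeed, it has an upper bound, and each
sequence $\langle\dot y^\xi_i:i<\nu\rangle$ is forced to lie in
$N[\dot G_\xi]$. By meeting fewer than $\lambda$ open dense sets we get a bound
$b\in\bigcap_{\alpha<\nu}\cI_\alpha$ such that, for $\xi\in w_\nu$, the
condition $b\rest\xi$ forces this sequence to equal a particular name from $N$
and decides $\dot A^\xi_{i,k}$ for $i,k<\nu$. Those names form $t$, and $A$ is
the intersection of the decided values. Strengthening $b$ gives a record again.

Let $\langle\nu_\alpha:\alpha<\lambda\rangle$ be the increasing enumeration of
the closure of $\lambda\setminus Z$, and let $K$ be the club $\{\delta>0:
\nu_\delta=\delta\}$. Then $\nu_0=0$, the other $\nu_\alpha$ are limit ordinals,
$\nu_{\alpha+1}\notin Z$ and $(\nu_\alpha,\nu_{\alpha+1})\subseteq Z$. If
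$\nu_\alpha\in Z$, then $\alpha$ is limit and $\nu_\alpha\in\cR$.

\begin{claim}\label{key}
Let $\delta\in Z\cap K$ and let $\bar s=\langle s_i:i\leq\delta\rangle$ be an
$\st$--position. Suppose that for each $\alpha<\delta$ we have a record
$(b_\alpha,t_\alpha,A_\alpha)$ of $\bar s\rest\nu_{\alpha+1}$ with $b_\alpha\leq
s_\delta$ and $\delta\in A_\alpha$. If $m_\delta=\bigcup_{\alpha<\delta}
t_\alpha$, then $s_\delta$ and $q^*_\delta$ are $\delta$--good, and
$q^*_\delta\leq s_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
The ordinals $\nu_{\alpha+1}$, $\alpha<\delta$, are cofinal in $\delta$, so
$\dom(m_\delta)=w_\delta$. Let $\xi\in w_\delta$. By the definition of a record,
$s_\delta\rest\xi$ forces that $m^\xi_\delta=\langle\dot y^\xi_i:i<\delta
\rangle$ and that $\delta\in\dot A^\xi_{i,k}$ for all $i,k<\delta$. By
$(\boxtimes)_7$ it therefore forces
\[\delta\in\bigcap_{i<\delta}\dot C^\xi_i\quad\mbox{ and }\quad h^\xi\circ
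f^\xi_\delta=m^\xi_\delta=\langle\dot y^\xi_i:i<\delta\rangle.\]
By Lemma \ref{product}$(*)$ it also forces that $\langle s_i(\xi):i\leq\delta
\rangle$ is an $\st_\xi$--position. The attached play continues to one won by
Generic, so $(\circledast)$ gives
\begin{enumerate}
\item[$(\boxtimes)_8$] $s_\delta\rest\xi\forces$ `` $q^\xi_\delta\leq
  s_\delta(\xi)$ and $s_\delta(\xi)\in\dot R_\xi[m^\xi_\delta]$ ''.
\end{enumerate}
Thus $s_\delta\in\Pure(m_\delta,\delta)$. As $s_\delta$ is above $r$ and all
$b_\alpha$, it is $\delta$--good. By $(\boxtimes)_2$, so is $q^*_\delta$.

We check that $q^*_\delta\rest\xi\leq s_\delta\rest\xi$ for $\xi\leq\zeta^*$.
Limit steps are trivial. Assuming this for $\xi$, we need $s_\delta\rest\xi
\forces q^*_\delta(\xi)\leq s_\delta(\xi)$. If $\xi\notin w_\delta$, this follows
from $(\boxtimes)_4$ and $p_\delta\leq r\leq s_\delta$. If $\xi\in w_\delta$,
then, since $q^*_\delta$ is $\delta$--good,
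\[s_\delta\rest\xi\forces q^*_\delta(\xi)\in\dot R_\xi[h^\xi\circ f^\xi_\delta]
\cap\bigcap_{\alpha<\delta}\cI^\xi_\alpha.\]
A member of this intersection satisfies (a)--(c). So $s_\delta\rest\xi$ forces
$q^*_\delta(\xi)=q^\xi_\delta\leq s_\delta(\xi)$, by $(\boxtimes)_6$ and
$(\boxtimes)_8$.
\end{proof}

\begin{claim}\label{generic}
The condition $r$ is $(N,\bbP)$--generic.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $s\geq r$ and $\beta<\lambda$. Let Incomplete play against $\st$, opening
with $s_0=s$. At each stage $\nu_{\alpha+1}$ he takes a record
$(b_\alpha,t_\alpha,A_\alpha)$ of the current position and plays $b_\alpha$. His
other moves are arbitrary. By Claim \ref{guess} there is $\delta\in Z\cap K\cap
\diag_{\alpha<\lambda}A_\alpha$ above $\beta$ with $m_\delta=\bigcup_{\alpha<
\delta}t_\alpha$. By Claim \ref{key}, $q^*_\delta\in\cI_\beta\cap N$, and
$s_\delta$ extends both $q^*_\delta$ and $s$.
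\end{proof}

\begin{claim}
Generic has a winning strategy in $\Game(r,\bar q)$.
\end{claim}

\begin{proof}[Proof of the Claim]
She keeps aside a play $\bar s$ of $\Gamma_Z(\bbP,r)$ following $\st$, and she
treats each block $[\nu_\alpha,\nu_{\alpha+1})$ in three steps.
\begin{enumerate}
\item[(i)] If $\nu_\alpha\notin Z$, she waits for the move of Antigeneric and
  enters $s_{\nu_\alpha}=r_{\nu_\alpha}$ as the move of Incomplete. All
  remaining stages of the block are in $Z$, so $\st$ now determines $\bar
  s\rest\nu_{\alpha+1}$. She takes a record $(b_\alpha,t_\alpha,A_\alpha)$ of
  this position.
\item[(ii)] Let $Y\in N$ consist of the conditions which are above $p_\alpha$
  and above all $r^-_j$ played so far, and which have a fixed colour $\beta$
  with $e_\beta=t_\alpha$. The condition $b_\alpha$ is above $p_\alpha$ and these
  $r^-_j$, so it has an extension in $Y$. By Claim \ref{generic} and Lemma
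  \ref{catch}, after strengthening $b_\alpha$ she finds $u_\alpha\in Y\cap N$
  with $u_\alpha\leq b_\alpha$.
\item[(iii)] At every $j\in(\nu_\alpha,\nu_{\alpha+1})$ she plays
  $(u_\alpha,b_\alpha,A_\alpha\cap K)$. If $\nu_\alpha\in Z$, she first plays
  $(u_\alpha,s_{\nu_\alpha},A_\alpha\cap K)$ at stage $\nu_\alpha$.
\end{enumerate}
Inductively, all conditions played in either game before stage $\nu_{\alpha+1}$
are below $b_\alpha$, and $b_\alpha\leq r_{\nu_{\alpha+1}}=s_{\nu_{\alpha+1}}$.
This justifies (i) and (ii), and it shows that both sequences of conditions
increase. The rules do not demand $u_\alpha\leq s_{\nu_\alpha}$ when
$\nu_\alpha\in Z$, because then $\nu_\alpha\in\cS[\gamma]\cap\cR$. So her moves
are legal.

Antigeneric has a legal move at each $\nu_\alpha\notin Z$ as well. The conditions
played earlier have an upper bound above $r$: take $b_{\alpha'}$ if
$\alpha=\alpha'+1$, and any legal move of Incomplete otherwise. Now apply Lemma
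\ref{catch} to this condition and the set of upper bounds of
$\{r^-_j:j<\nu_\alpha\}$.

Finally, let $\delta$ be as in $(\circledast)$. Then $\delta\in C_1\subseteq K$,
and $\delta\in C_{\nu_\alpha+1}\subseteq A_\alpha$ for $\alpha<\delta$. The
successor terms of $h\circ f_\delta$ are exactly the $u_\alpha$,
$\alpha<\delta$, so $m_\delta=\bigcup_{\alpha<\delta}t_\alpha$. By Claim
\ref{key}, the condition $r_\delta=s_\delta$ is $\delta$--good and extends
$q^*_\delta$. It is also above all these $u_\alpha$, and therefore
\[r_\delta\in R[h\circ f_\delta]\cap\bigcap_{\alpha<\delta}\cI_\alpha.\]
Since $\bar q$ is a candidate, $q_\delta$ belongs to the same intersection. In
particular $q_\delta\geq u_\alpha\geq p_\alpha$ for $\alpha<\delta$, so
$q_\delta$ is $\delta$--good. By $(\boxtimes)_2$ we get
$q_\delta=q^*_\delta\leq r_\delta$, and $(\circledast)$ holds.
\end{proof}

Thus $r\geq p$ is generic for $\bar q$, and $R$ is a witness for $\bbP$ and $N$.
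\end{proof}

\begin{corollary}
If there is a $(D,\cS)$--diamond, then every $\lambda$--support iteration of
forcing notions which are uniformly purely sequentially proper over
$(D,\cS)$--semi diamonds is $\lambda$--proper.
\end{corollary}

\begin{proof}
Let a suitable $N$ contain a sequence of names for the uniform witnesses. Their
system reflects to $N$, so Theorem \ref{main}(3) gives a witness for $\bbP$ and
$N$ which reflects to $N$. A $(D,\cS)$--diamond is a semi diamond for any $h$.
By Proposition \ref{basic}(1) there is a candidate, and by Proposition
\ref{basic}(2) the conditions generic for it are $(N,\bbP)$--generic.
\end{proof}

\end{document}
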